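\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\ta}{\mathtt{a}}
\newcommand{\tb}{\mathtt{b}}

\title{The growth problem for avoidable formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ochem and Rosenfeld sorted the $2$-avoidable formulas with two variables
according to whether polynomially or exponentially many binary words avoid them.
We prove that no algorithm does this for arbitrary formulas or patterns,
even when the input is promised to be $2$-avoidable and of one of these two types.
On the other hand, we prove that the growth rate is computable for every
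finite set of nice formulas, and thus for every finite set of doubled patterns
and forbidden factors. It is approached from below by synchronizing
substitutions applied to Dejean words.
\end{abstract}

\section{Introduction}

A \emph{formula} is a finite set of non-empty words over an alphabet of variables.
These words are its \emph{fragments}, and a \emph{pattern} is a single fragment.
A formula \emph{occurs} in a word $w$ if some non-erasing morphism sends all its
fragments to factors of $w$. Otherwise $w$ \emph{avoids} it.
It is \emph{$k$-avoidable} if an infinite $k$-ary word avoids it.
In a formula \emph{with constants}, the fragments may also contain letters,
which the morphism must fix.
Following~\cite{OR19}, a formula is \emph{nice} if each variable appears at least twice in
some fragment. A nice pattern is \emph{doubled}.
In particular, a forbidden factor is a doubled pattern with constants.

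Given a finite set $\F$ of formulas and an alphabet $\Sigma$, let $c_n$ count the
words of $\Sigma^n$ that avoid every formula of $\F$. This sequence is submultiplicative.
The \emph{growth rate} of $\F$ is
\[
\alpha=\max\Bigl(1,\ \lim_n c_n^{1/n}\Bigr)=\max\Bigl(1,\ \inf_n c_n^{1/n}\Bigr).
\]
We call $\F$ \emph{exponential} if $\alpha>1$, and \emph{polynomial} if $c_n=n^{O(1)}$.

The study of this growth for general patterns goes back to Baker, McNulty, and Taylor~\cite{BMT}.
Ochem and Rosenfeld~\cite{OR} answered two questions for each formula with two variables:
is it $2$-avoidable, and if so, is it polynomial or exponential?
Ochem~\cite{Oundec} recently proved that the first question is undecidable for arbitrary formulas.
We show that the second one is undecidable even when the answer to the first is known.

\begin{theorem}\label{main}
From a two-counter machine $M$, one can compute a $2$-avoidable pattern without constants
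that, over the binary alphabet, is exponential if $M$ halts and polynomial otherwise.
The same holds for the formula obtained by cutting this pattern at the variables that appear only once.
\end{theorem}

One may still hope to compute $\alpha$. Upper bounds converging to $\alpha$ come from
its definition, so the difficulty lies in the lower bounds.
Sharp ones are known for many power-free languages~\cite{Kolpakov,Shur}.
Counting arguments give others when the constraints are weak enough for the alphabet~\cite{BG,Rosenfeld}.
In the remaining cases one usually searches for a morphism, or for a substitution with several
images per letter, and applies it to square-free words or to Dejean words~\cite{Brinkhuis,O16,OR}.
We prove that this last method is complete for nice formulas:
it detects every exponential case, and its bounds converge to the exact rate.

\begin{theorem}\label{second}
There is an algorithm that, given an alphabet, a finite set of nice formulas with constants,
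and a rational $\varepsilon>0$, computes the growth rate within $\varepsilon$.
\end{theorem}

No transitivity or extendability is assumed. Together, the two proofs locate the growth problem
for nice formulas exactly.

\begin{corollary}\label{cor}{\ }
\begin{itemize}
\item Being exponential is a $\Sigma^0_1$-complete property of finite sets of nice formulas with constants.
\item There is no computable sequence of rationals $\varepsilon_n>0$ such that every pattern
of length $n$ that is exponential over two letters has growth rate at least $1+\varepsilon_n$.
\end{itemize}
\end{corollary}

Section~\ref{sec:code} replaces a finite set of patterns with constants by one pattern over two letters
with the same type of growth. Section~\ref{sec:machine} uses this to prove Theorem~\ref{main}.
Section~\ref{sec:nice} proves Theorem~\ref{second} and the corollary.
None of our arguments uses a computer check.

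\section{The encoding lemma}\label{sec:code}

The \emph{complement} of a binary word is obtained by exchanging $0$ and $1$.

\begin{lemma}\label{encoding}
Let $\R$ be a finite set of patterns with constants over an alphabet $\Gamma$.
One can compute an injective morphism $\beta:\Gamma^*\to\{0,1\}^*$, a formula $f$ without constants,
and a pattern $p$ obtained by joining the fragments of $f$ with new variables, such that:
\begin{itemize}
\item[(a)] If $x$ is square-free and avoids $\R$, then $\beta(x)$ avoids $f$, and hence $p$.
\item[(b)] Every binary word avoiding $p$ is, up to complement, of the form $u\beta(x)v$,
where $x$ avoids $\R$ and $|uv|$ is bounded in terms of $\R$ and $\Gamma$.
\end{itemize}
\end{lemma}

The closest earlier result is~\cite[Theorem~11]{Oundec}. We use its general plan, its chain of switches,
and its guard
\[
G(A,B)=\{AAB,\ ABA,\ BAA,\ ABB,\ BAB,\ BBA\}.
\]
That theorem describes the infinite cube-free avoiding words, for constraints in which no fragment repeats a variable.
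In order to count, we must describe all finite avoiding words, and we need repeated variables.
The new tool is a code without $0101$ and $1010$, in which left contexts alone can force a variable to be a letter.

For a word $a=a_1\cdots a_n$ over $\{2,3,4\}$, let $K(a)$ be the binary word that starts with $0$ and has run lengths
\[
1,\ 1,\underbrace{2,\dots,2}_{a_1},\ 1,\underbrace{2,\dots,2}_{a_2},\ \dots,\
1,\underbrace{2,\dots,2}_{a_n},\ 1,1 .
\]
It avoids $000$, $111$, $0101$, and $1010$.
A \emph{peak} is a position where $010$ or $101$ starts, and this factor is its \emph{type}.
The word $K(a)$ begins and ends with such a factor.
Its consecutive peaks are at distances $2a_i+1\in\{5,7,9\}$, and have the same type exactly when $a_i=3$.
Call a word over $\{2,3,4\}$ \emph{even} if it has an even number of letters other than $3$.
The following three blocks are even:
\[
g(0)=32442,\qquad g(1)=34224,\qquad g(2)=3224422 .
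\]
So in $K(g(y))$, consecutive peaks at distance $7$ both have type $010$.

\begin{lemma}\label{guard}
Let $y$ be a ternary square-free word, and let $A,B$ be non-empty words.
If all the words of $G(A,B)$ are factors of $K(g(y))$, then $\{A,B\}=\{0,1\}$.
\end{lemma}

\begin{proof}
The word $g(y)$ avoids $33$ and $434$. We first show:
\begin{equation}\label{near}
\text{if $WcW$ is a factor of $g(y)$, $c$ is a letter, and $Wc$ is even, then $c=3$.}
\end{equation}
Suppose that $c\ne3$. If $W$ contains no $3$, then $|W|$ is odd and $WcW$ is a factor
of $(2244)^\omega$ of length at most $6$, which is impossible.
Otherwise $W=sW'3r$, where $W'$ is a product of blocks and $r,s$ contain no $3$.
Then $3rcs$ is a block, so $|s|\ge2$ or $|r|\ge2$.
A block is determined by its last two letters, and also by its first three.
Thus the block $3rcs$ precedes the first $W'$ or follows the second, and $y$ contains a square.
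This proves~\eqref{near}.
It follows that $g(y)$ has no square with an even root, since this root would start and end with $3$.

If $A$ and $B$ are letters, then they differ. If $B=0$ and $|A|\ge2$, then $BBA$, $ABB$, and $AA$
show that $A$ starts with $10$ and ends with $01$. Then $ABA$ contains $1010$, a contradiction.
By symmetry, it remains to exclude the case $|A|,|B|\ge2$.

The pairs of letters that may follow $00$, $01$, $10$, $11$ are respectively
\[
\{10,11\},\qquad\{00,10\},\qquad\{01,11\},\qquad\{00,01\}.
\]
These sets are distinct and $AA$, $AB$, $BA$, $BB$ all occur.
So $A$ and $B$ share their first two letters or their last two.
All the properties above are invariant under reversal, so we assume that $A$ and $B$ have a common prefix $u$ of length $2$.
By the peaks of $A$ and $B$ we mean those of $Au$ and $Bu$.
The peaks of a word of $G(A,B)$ are those of its three constituents, except for any in its last two positions.

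Suppose that $B$ has no peak. At most eight consecutive positions can fail to be peaks, so $BBA$ gives $|B|\le4$.
As $BBu$ is a factor of $(0011)^\omega$, we get $|B|=4$.
We claim that $A$ ends with four positions that are not peaks.
If $A$ has no peak, this holds because $|A|=4$ in the same way.
Otherwise $AAB$ gives $|A|\ge5$, then $BBA$ shows that $A$ starts with a peak, and $AAB$ gives the claim.
So $ABB$ has ten consecutive positions that are not peaks, a contradiction.

Thus $B$ has a peak, and so does $A$. Let $W$ be the factor of $g(y)$ that codes the distances between the peaks of $A$.
Then $AAB$ gives a factor $WcW$ with $Wc$ even, so $c=3$.
Hence the first and last peaks of $A$ have type $010$, and the same holds for $B$.
Therefore the distance between consecutive peaks is $7$ across each of the junctions $AA$, $AB$, $BA$, $BB$.
In particular, $A$ and $B$ have their first peak at the same position $l$.

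If $|B|\ge l+2$, then $AAB$ gives the square $W3W3$, which is excluded.
So $|B|\le l+1$, and likewise $|A|\le l+1$.
Each word then has only one peak, so $|A|=|B|=7$ and $l\in\{6,7\}$.
The only peaks among the first $19$ positions of $AAB$ are $l$ and $l+7$.
Thus some $3$ in $g(y)$ has two neighbors different from $2$. This gives $33$ or $434$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{encoding}]
\emph{The code.}
One can construct an injective uniform morphism $\gamma:\Gamma^*\to\{0,1,2\}^*$
that preserves square-freeness and is synchronizing, that is, the image of a letter occurs in
$\gamma(x)$ only at block boundaries (Brandenburg~\cite{Brandenburg}; see~\cite[Lemma~8]{Oundec} for this form).
Since the blocks of $g$ are even, the identity
\[
K(g(\gamma(x)))=\beta(x)010
\]
defines an injective morphism $\beta$. Every $\beta(c)$ starts with $010$.
An occurrence of $\beta(c)010$ or of its complement in $\beta(x)010$ gives, by reading the distances between peaks,
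an occurrence of $g(\gamma(c))$ in $g(\gamma(x))$, and hence one of $\gamma(c)$ in $\gamma(x)$.
So it is not complemented, and it comes from a letter $c$ of $x$. We refer to this as synchronization.

\emph{The tests.}
Let $L=3+\max_c|\beta(c)|$. A test of the first kind is a binary word of length $2L$
that is a factor neither of a word $\beta(x)$ nor of its complement.
If a word of length at least $2L$ avoids these tests, then its first $2L$ letters contain some $\beta(c)010$, up to complement.
By synchronization we can then read one codeword after another.
So the word is, up to complement, $u\beta(x)010v$ with $|u|,|v|<2L$.

In each pattern of $\R$, replace each variable $X$ by $c$, $cc'$, or $cXc'$, with $c,c'\in\Gamma$, in all possible ways.
This does not change the avoiding words, and every variable now stands between two constants.
Then replace each constant $c$ by $\beta(c)$ and each variable $X$ by $010X$, and append $010$.
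These are the tests of the second kind. By synchronization, one of them occurs in $\beta(x)010$
if and only if a pattern of $\R$ occurs in $x$, and their complements never occur.

\emph{The formula.}
Let $\varphi_1,\dots,\varphi_n$ be all the tests, written with disjoint sets of variables.
Take new variables $S_0,\dots,S_n$ and $\hat S_1,\dots,\hat S_{n-1}$.
The formula $f$ contains the guards $G(S_0,S_n)$ and $G(S_i,\hat S_i)$ for $0<i<n$,
and the following group of fragments for each $1\le i\le n$:
\begin{itemize}
\item the word $\varphi_i'$ obtained from $\varphi_i$ by replacing each occurrence of a constant by its own new variable;
\item for each such variable $H$, the fragments $S_{i-1}S_iH$ and $S_iS_{i-1}H$, together with
$S_iS_iH$ if $H$ replaces $0$, or $S_{i-1}S_{i-1}H$ if $H$ replaces~$1$.
\end{itemize}
The pattern $p$ lists the guards, and then the groups one after another.

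\emph{Proof of (a).}
Suppose that $f$ occurs in $\beta(x)010$. By Lemma~\ref{guard}, the images of the $S_i$ are letters,
and those of $S_0$ and $S_n$ differ. Choose $i$ such that the images of $S_{i-1}$ and $S_i$ differ.
Suppose that they are $0$ and $1$ in this order.
If $H$ replaces $0$ in $\varphi_i$ and has image $w$, then $11w$, $10w$, and $01w$ are factors.
So $w$ starts with none of $1$, $00$, $01$, which means that $w=0$.
Similarly, a variable that replaces $1$ has image $1$. Thus $\varphi_i$ occurs.
In the other order, its complement occurs. Both are impossible.

\emph{Proof of (b).}
Let $\ell$ bound the lengths of the tests. We use the following observation.
\begin{quote}
$(*)$ If $z$ contains $\ell+1$ disjoint copies of a square $uu$,
then group $i$ has an occurrence in $z$ with $S_{i-1},S_i\mapsto u$.
\end{quote}
Indeed, number the copies from $0$, and assign to the $k$th symbol of $\varphi'_i$
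the factor that runs from the end of copy $k-1$ to the end of copy $k$.
When this symbol is a variable of $\varphi_i$, keep only copy $k$ and give the rest to the preceding symbol.
Then all variables of $\varphi_i$ have image $uu$, and the image of each new variable is preceded by $uu$.

Every long enough binary word contains a cube or all of $G(0,1)$, as in~\cite[Lemma~9]{Oundec}.
To see this, consider a bi-infinite cube-free word. If it misses $001$ or $100$, it is a product of the words $01$ and $011$.
If it misses $010$, it is a product of $110$ and $1100$.
In each case two equal consecutive words extend to a cube, so the two words alternate, which also gives a cube.
Complementation and compactness finish the argument.

By the pigeonhole principle, there is $N_1$ such that every binary word of length $N_1$ satisfies one of the following:
\begin{itemize}
\item[(i)] it contains $\ell+1$ disjoint copies of a cube $uuu$;
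\item[(ii)] it contains $G(0,1)$, and $\ell+1$ disjoint copies of each of $00$ and $11$.
\end{itemize}
In case (i), $f$ occurs: send all $S_i$ and $\hat S_i$ to $u$ and apply $(*)$.
There is also $N_2$ such that every binary word of length $N_2$ contains as many copies of one word of length $N_1$
as $f$ has fragments, with non-empty gaps between the copies and at both ends.

Let $w_1ww_2$ avoid $p$, with $|w_1|=|w_2|=N_2$, and let $z_1,z_2$ be the words so repeated in $w_1,w_2$.
Neither contains $f$, since using one copy for each fragment would give $p$. So both satisfy (ii).
Suppose that $\varphi_i$ occurs in $w$.
Send $S_j$ to $0$ for $j<i$ and to $1$ for $j\ge i$, and $\hat S_j$ to the opposite letter.
Map $\varphi_i'$ onto the occurrence of $\varphi_i$.
The guards and the other fragments of group $i$ are then sent into $G(0,1)$, so they appear in both $z_1$ and $z_2$.
By $(*)$, the earlier groups occur in $z_1$ and the later groups occur in $z_2$.
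Using one copy for each fragment gives an occurrence of $p$, a contradiction.

So $w$ avoids all the tests, and by symmetry so does its complement. This proves (b).
\end{proof}

\section{Polynomial or exponential patterns}\label{sec:machine}

Theorem~\ref{main} follows from Lemma~\ref{encoding} and the next lemma.
Part (a) transfers $2$-avoidability and exponential growth, and part (b) transfers the polynomial bound.

\begin{lemma}\label{machine}
From a two-counter machine $M$, one can compute a finite set $\R$ of doubled patterns with constants
that is avoided by an infinite square-free word.
If $M$ halts, then exponentially many square-free words avoid $\R$. Otherwise $\R$ is polynomial.
\end{lemma}

\begin{proof}
\emph{The machine.}
We use machines that exchange their counters at each step:
\[
(q,u,v)\ \longrightarrow\ (q',\,v,\,u+\delta(q')),\qquad q'=\tau(q,\min(u,1)).
\]
Here $\delta$ takes values in $\{-1,0,1\}$ and $\delta(\tau(q,0))\ge0$.
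Idle steps give access to either counter, so these machines simulate those of Minsky~\cite{Minsky}.
Let the states record the time modulo $3$. The run starts at $(s,0,0)$.
Instead of halting, let the machine empty its counters and return to $(s,0,0)$, and let it never enter $s$ otherwise.
Thus the run returns to $s$ if and only if $M$ halts, and then it is periodic.

\emph{The intended words.}
The alphabet consists of $\ta$, $\tb$, the \emph{bits} $0,1$, and the \emph{marks}.
The marks are the states, with $s$ replaced by three copies $s_0,s_1,s_2$. Define
\[
U_0=\ta,\quad V_0=\tb,\qquad U_{j+1}=U_j0V_j,\quad V_{j+1}=U_j1V_j .
\]
The value $u$ is written $N_u=U_{u+1}$.
If $M$ halts and $(q_i,u_i,u_{i+1})$ is its $i$th configuration, the intended words are
\[
q_0N_{u_0}q_1N_{u_1}q_2N_{u_2}\cdots,
\]
where the successive copies of $s$ spell an arbitrary square-free word.
There are exponentially many of these~\cite{Brandenburg,Brinkhuis}.
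If $M$ does not halt, the intended word is $t=t_1t_2\cdots=\lim U_j$.
This is the paperfolding word with the parity of positions recorded, also used in~\cite{BMT}.

\emph{The patterns.}
Below, $e,e'$ range over bits and $m,m',m'',m'''$ over marks.
The pair $(U,V)$ is $(\ta,\tb)$ or $(X0Y,X1Y)$, and $Z$ is $\ta0\tb$ or $X'0Y'0X'1Y'$.
The only variables are $X,Y,X',Y'$. Put $(U^{(0)},V^{(0)})=(U,V)$ and
$(U^{(k+1)},V^{(k+1)})=(U^{(k)}0V^{(k)},U^{(k)}1V^{(k)})$. The set $\R$ consists of:
\begin{itemize}
\item[(R1)] the words of length at most $3$ that are not factors of a word of
$\bigl(T\ta E\tb(E\ta E\tb)^*\bigr)^*$, where $T$ is the set of marks and $E=\{0,1\}$;
\item[(R2)] $UeVe'UeV$;
\item[(R3)] $mU1V$ and $eU0Vm$;
\item[(R4)] $mU^{(1)}m'$ whenever $m'$ does not represent $\tau(m,i)$, where $i=0$ if $(U,V)=(\ta,\tb)$ and $i=1$ otherwise;
\item[(R5)] $mU^{(1)}m'Zm''U^{(1+\delta)}e$ and $eV^{(1-\delta)}m'Zm''U^{(1)}m'''$, where $\delta=\delta(m')$;
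\item[(R6)] $s_iN_0e$ and $s_iN_0mN_0e$, for $i\in\{0,1,2\}$.
\end{itemize}
All these patterns are doubled. A \emph{gap} is a factor that lies between two consecutive marks.

\emph{The intended words are square-free and avoid $\R$.}
For $n=2^k(2i+1)$, put $\pi_n=i\bmod2$. For every $j$ we have
$t=U_j\pi_1V_j\pi_2U_j\pi_3V_j\cdots$.
So $t_n\ne t_{n+P}$ if $P$ is odd, and
\begin{equation}\label{shift}
t_n\ne t_{n+P}\quad\text{if $n/2^k$ and $P/2^{k+1}$ are odd integers.}
\end{equation}
In particular $t$ is square-free. Writing $U,V$ for their images, we claim:
\begin{quote}
$(**)$ Let $UeV$ occur in $t$ with $e$ at position $n$. Then $P=|U|+1$ is a power of two, say $2^{j+1}$.
If $P$ divides $n$, then $n/P$ is odd and $(U,V)=(U_j,V_j)$.
\end{quote}
Indeed, the shift by $P$ changes exactly one of the $P-1$ letters of $U$.
So $P$ is even. If $P=2^{j+1}o$ with $o$ odd, then \eqref{shift} gives at least $o-1$ changes, so $o=1$.
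The second assertion follows from the factorization of $t$, since $U_j$ and $V_j$ differ only in their middle letter.

Now consider two factors of equal length of an intended word that are adjacent or separated by one bit.
Suppose that they carry the same $k>0$ marks at the same places.
Since the states record the time modulo $3$, we have $k\ge3$.
The first three marks of each factor show a whole configuration, so $k$ is a multiple of the period of the run.
Then the copies of $s$ spell a square, a contradiction.
Hence squares and images of $UeV$ contain no mark.
As every gap is a prefix of $t$, the intended words are square-free and $(**)$ applies to them.

In an occurrence of (R2), the shift by $2P$ and~\eqref{shift} place $e'$ at an odd multiple of $P$.
The first $e$ is then at an even multiple of $P$, contrary to $(**)$.
If $UeV$ is a prefix of a gap, then $e=\pi_1=0$.
If it is a proper suffix of a gap, then $e=\pi_{2^i-1}=1$ for some $i\ge2$. This excludes (R3).
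By $(**)$, an image of $mU^{(1)}m'$ encloses a gap $N_u$ with $(U,V)=(U_u,V_u)$. This excludes (R4).
In (R5), the image of $Z$ is one gap. By the transition rule, the image of $U^{(1+\delta)}$ or $V^{(1-\delta)}$
then fills its whole gap, so a mark stands where $e$ should be.
Finally, (R1) and (R6) are clearly avoided.

\emph{The polynomial bound.}
Say that a word has \emph{level $j$} if it consists of blocks $U_j$ and $V_j$ in alternation, separated by single bits.
By (R1), an avoiding word without marks has level $0$ once we remove at most one bit at each end.
From a word of level $j$, remove at most one block and its adjacent bit at each end, so that it starts with $U_j$ and ends with $V_j$.
Group the blocks into words $U_jeV_j$. By (R2) their middle bits alternate,
so we obtain a word of level $j+1$ with at most half as many blocks.
A word of length $n$ disappears after $O(\log n)$ such steps, and each step can be undone in $O(1)$ ways.
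As for overlap-free words~\cite{RS}, this shows that only polynomially many avoiding words have no mark.

By (R1), a gap has level $0$, starts with $U_0$, and ends with $V_0$.
Suppose that it has level $j$, starts with $U_j$, and ends with $V_j$.
By (R2) and (R3), either it equals $N_j$, or it has level $j+1$, starts with $U_{j+1}$, and ends with $V_{j+1}$.
So every gap is some $N_j$.

Consider a factor $mN_um'N_vm''N_wm'''$ of an avoiding word, and put $\delta=\delta(m')$.
By (R4), $m'$ represents $\tau(m,\min(u,1))$.
If $w>u+\delta$, then $N_w$ starts with $U_{u+1+\delta}$ followed by a bit.
If $w<u+\delta$, then $N_u$ ends with $V_{w+1-\delta}$ preceded by a bit.
Both are forbidden by (R5), so $w=u+\delta$.
Thus the marks and gaps of every avoiding word follow a run of the machine from some configuration.

Suppose that $M$ does not halt. By (R6), an avoiding word contains at most one copy of $s$.
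So an avoiding word of length $n$ is determined by its maximal prefix and suffix without marks,
its first mark, its first two gaps, and the index of that copy.
There are polynomially many choices.
\end{proof}

\section{Nice formulas}\label{sec:nice}

Let $\F$ be a finite set of nice formulas with constants over $\Sigma$, whose fragments have length at most $d$.
Put $k=\max(33,3d+2)$. A \emph{Dejean word} is a word over $\{1,\dots,k\}$ in which
two occurrences of a factor of length $n$ always start at distance at least $(k-1)n$.
Infinite Dejean words exist by Carpi's theorem~\cite{Carpi}.

A \emph{certificate} consists of disjoint non-empty sets $B_1,\dots,B_k\subseteq\Sigma^q$ of \emph{blocks} such that:
\begin{itemize}
\item[(C1)] a block occurs in a product of two blocks only as a prefix or a suffix;
\item[(C2)] no non-erasing morphism sends all the fragments of a formula of $\F$ into the set $Y$
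of factors of the words of $B_{j_1}\cdots B_{j_n}$, where $j_1\cdots j_n$ ranges over the Dejean words.
\end{itemize}
A certificate shows that $\alpha\ge\min_j|B_j|^{1/q}$.

Certificates can be recognized. Indeed, assume (C1), and let $v$ be the longest image of a variable in a violation of (C2).
By niceness, $v$ occurs twice within distance $d|v|$ in a word of $Y$.
If $|v|\ge3q$, then $v$ contains at least $|v|/(3q)$ whole blocks.
Its occurrences are then at distance at least $(k-1)|v|/3>d|v|$.
So $|v|<3q$, and (C2) is a finite check.

We can therefore enumerate the lower bounds given by certificates, together with the trivial bound $1$
and the upper bounds $\max(1,c_n^{1/n})$. Theorem~\ref{second} follows from the next lemma.

\begin{lemma}\label{complete}
Suppose that $h=\log\alpha>0$, and let $0<\varepsilon<h/(10d)$.
There is a certificate with $|B_j|\ge e^{(h-3\varepsilon)q}$ for every $j$.
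\end{lemma}

The blocks will have the form $uw$, with a common connecting word $u$.
Waiting for $u$ to return in an avoiding word could take so long that the short factors of $u$ appear everywhere.
We return much sooner by replacing two factors of a typical word with the same $u$.
The short factors near $u$ then reveal their position, and niceness prevents a variable from covering them.

\begin{proof}
The bi-infinite words avoiding $\F$ form a subshift of entropy $h$.
It carries an ergodic measure $\mu$ of entropy $h$~\cite{Walters}.
Let $L$ be the set of finite words of positive measure.
They are all factors of a single avoiding word, so no formula of $\F$ has all its fragments mapped into $L$.
Also $|L\cap\Sigma^n|\le c_n=e^{(h+o(1))n}$.

Let $x$ be distributed according to $\mu$. We use three classical facts~\cite{OW,Shields,Walters}.
\begin{itemize}
\item (Shannon--McMillan--Breiman.) Almost surely, $\mu(x[0,n))=e^{-(h+o(1))n}$.
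\item (Ornstein--Weiss.) Almost surely, the next occurrence of $x[0,n)$ is at distance $e^{(h+o(1))n}$, and so is the previous one.
\item (Maximal inequality.) For a stationary sequence of zeros and ones with mean $\theta$,
the probability that some initial average exceeds $\rho$ is at most $\theta/\rho$.
\end{itemize}
Let $r\to\infty$, and put $m=12dr$ and $D=\lfloor e^{hr/4}\rfloor$.
An event is \emph{likely} if its probability tends to $1$.
A word of length $r$ is \emph{rare} if its measure is at most $e^{-hr/2}$.
Cut each $u\in L\cap\Sigma^m$ into $12d$ \emph{pieces} of length $r$.
Call $u$ \emph{clean} if each piece is rare and occurs only once in $u$.
It is likely that $x[0,m)$ is clean.

\emph{Step 1: few connecting words suffice.}
We find a set $\U$ of at most $e^{hr/10}$ clean words for which it is likely that
\begin{equation}\label{connect}
x[-m,0)\,u\,x[m,2m)\in L\quad\text{for some }u\in\U .
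\end{equation}
Put $\eta=h/(1200d)$. Call a pair $(v,v')$ of words of $L\cap\Sigma^m$ \emph{poor}
if fewer than $e^{(h-6\eta)m}$ clean words $u$ satisfy $vuv'\in L$.
For large $r$, at most $e^{(3h-4\eta)m}$ words $vuv'\in L$ have $u$ clean and $(v,v')$ poor.
Those of measure at most $e^{-3(h-\eta)m}$ have total measure at most $e^{-\eta m}$.
So it is likely that $(x[-m,0),x[m,2m))$ is not poor.

Put each clean word in $\U$ independently with probability $e^{-(h-7\eta)m}$.
The expected size of $\U$ is at most $e^{8\eta m}=o(e^{hr/10})$.
A pair that is not poor has no connecting word in $\U$ with probability at most $\exp(-e^{\eta m})$.
By Markov's inequality, some choice of $\U$ is suitable. We fix it.

\emph{Step 2: the blocks.}
Call a located factor $x[i,i+r)$ \emph{fresh} if it is not a factor of a word of $\U$
and does not occur again within distance $D$.
This is likely, since the rare factors of the words of $\U$ have total measure at most $m|\U|e^{-hr/2}$.
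Call a position $i$ \emph{good} if:
\begin{itemize}
\item $x[i-m,i)\,u\,x[i+m,i+2m)\in L$ for some $u\in\U$;
\item $\mu(x[i+m,i+m+n))\le e^{-(h-\varepsilon)n}$ for all $n\ge r$;
\item when $x$ is cut into pieces of length $r$ rightwards from $i+m$, at most $n/(50d)$ of the first $n$ pieces
fail to be fresh, for all $n$, and the same holds leftwards from $i$.
\end{itemize}
By~\eqref{connect} and the facts above, a given position is likely to be good.
So it is likely that more than half of the positions $0,r^3,2r^3,\dots,2|\U|r^3$ are good.
These positions are less than $D$.
It is also likely that no piece of a word of $\U$ occurs in $x[0,D)$, since $12d|\U|De^{-hr/2}\to0$.

When both events hold, two of these good positions $i<j$ admit the same $u$.
Put $w=x[i+m,j)$ and $q=|uw|=j-i$, so that $r^3\le q\le D$. Then
\begin{equation}\label{valid}
w\in L,\qquad uw^-\in L,\qquad w^+u\in L,
\end{equation}
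where $w^-$ and $w^+$ are the prefix and the suffix of $w$ of length $m$.

We select some pairs of consecutive pieces, which we call \emph{markers}. In $u$, select all such pairs.
For each $l\ge1$ and each end of $w$, group the pieces counted from that end in groups of $2^l$.
Select a pair of consecutive fresh pieces in each of the first $24d$ groups, as long as the group lies in $w$.
Such a pair exists because $24d\,2^l/(50d)<2^{l-1}$.
There are $O(\log q)=O(r)$ markers.
Each half of a marker occurs exactly once in total in the two words $u$ and $w$.

There are $e^{O(r^2)}$ possibilities for $i$, $j$, $u$, and the positions and contents of the markers.
Fix one that has probability $e^{-O(r^2)}$, and let $\W$ be the set of words $uw$ that arise with it.
Each $w$ has measure at most $e^{-(h-\varepsilon)(q-m)}$, and $r^2=o(q)$. So for large $r$,
\[
|\W|\ge e^{(h-2\varepsilon)q}.
\]
Products of words of $\W$ have the following two properties.
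\begin{itemize}
\item[(M1)] The content of a marker occurs only at its own position modulo $q$.
\item[(M2)] Every factor of length $s\ge m/d$ that lies at distance at most $ds$ from one of the displayed copies of $u$ contains a marker.
\end{itemize}
For (M1), note that one half of any occurrence lies inside a copy of $u$ or inside a word $w$.
For (M2), we may assume $s\le q$. The factor then has a part of length $s'\ge s/3\ge4r$ inside one $u$ or one $w$.
In the first case this part contains two consecutive pieces.
In the second, it lies within distance $(d+1)s\le6ds'$ of an end of $w$.
Choose $l\ge1$ with $2^{l+1}r\le s'<2^{l+2}r$.
The part contains a whole group of $2^l$ pieces, which is among the first $24d$ from that end.

\emph{Step 3: the sets $B_j$.}
Cut the $q$ positions into $3d$ \emph{segments} whose lengths differ by at most one.
Prescribing the content of a segment fixes at least $q/(3d)-m-1$ consecutive letters of $w$, and the rest of $w$ consists of two words of $L$.
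So the proportion of words of $\W$ with this content is at most
\[
\exp\bigl((2\varepsilon-h/(3d)+o(1))\,q\bigr)=o(1).
\]
Give each pair (segment, content) an independent uniform color in $\{1,\dots,k\}$.
Let $B_j$ be the set of words of $\W$ all of whose segments have color $j$.
The mean of $|B_j|$ is $k^{-3d}|\W|$.
Its variance is $o(|\W|^2)$, since words that agree on no segment are colored independently.
By Chebyshev's inequality, some coloring gives $|B_j|\ge e^{(h-3\varepsilon)q}$ for all $j$.

\emph{Step 4: this is a certificate.}
Condition (C1) follows from (M1). Suppose that a morphism violates (C2), and let $v$ be the longest image of a variable, if there is one.
If $|v|\ge q/d$, then $v$ contains a whole segment, and a marker by (M2).
So $v$ determines its position modulo $q$ and the colors of at least
$\max(1,|v|/q-2)\ge|v|/(3q)$ consecutive blocks.
Its occurrences are then at distance at least $(k-1)|v|/3>d|v|$, contrary to niceness.

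Hence the image of every fragment is shorter than $q$.
Every variable is repeated in a fragment, so by (M1) no image of a variable contains a marker.
Suppose that the image of a fragment meets a copy of $u$ and is longer than $m$.
Its longest variable has an image of length $s>m/d$ at distance at most $ds$ from this copy, which contradicts (M2).
So the image of each fragment lies inside a word $w$, or meets $u$ and has length at most $m$.
By~\eqref{valid}, all these images belong to $L$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
By Lemma~\ref{complete}, $\F$ is exponential if and only if it has a certificate with all $|B_j|\ge2$.
This is a $\Sigma^0_1$ condition, and Lemma~\ref{machine} gives hardness.
If the sequence $\varepsilon_n$ existed, we could recognize that a pattern of length $n$ is not exponential
by finding $N$ with $c_N^{1/N}<1+\varepsilon_n$.
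By Theorem~\ref{main}, we could then enumerate the machines that do not halt.
\end{proof}

\section{Concluding remarks}

Ochem and Rosenfeld~\cite{OR} ask which constraints leave only polynomially many words,
and they arrange their examples by the number of patterns and factors involved.
Theorem~\ref{main} rules out an effective classification.
Lemma~\ref{encoding} shows that one pattern is as expressive as many.
When $AA\in\R$, the binary words avoiding $p$ are exactly the images of the words avoiding $\R$,
up to complement and to a bounded prefix and suffix.

We leave two questions open.
\begin{itemize}
\item Is the growth rate of every formula computable? Our proof needs every variable to be repeated in a fragment.
Allowing one exception already gives the general problem, since the construction in~\cite[Section~7]{Oindex}
puts any formula in this form without changing its recurrent avoiding words.
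\item Is exponential growth decidable for a single nice formula without constants?
The patterns of Lemma~\ref{machine} are doubled, but the formula of Lemma~\ref{encoding} is not nice.
\end{itemize}

\begin{thebibliography}{99}
\bibitem{BMT} K.~A. Baker, G.~F. McNulty, and W.~Taylor.
Growth problems for avoidable words. \emph{Theoret. Comput. Sci.} 69 (1989), 319--345.

\bibitem{BG} J.~P. Bell and T.~L. Goh.
Exponential lower bounds for the number of words of uniform length avoiding a pattern.
\emph{Inform. and Comput.} 205 (2007), 1295--1306.

\bibitem{Brandenburg} F.-J. Brandenburg.
Uniformly growing $k$-th power-free homomorphisms. \emph{Theoret. Comput. Sci.} 23 (1983), 69--82.

\bibitem{Brinkhuis} J.~Brinkhuis.
Non-repetitive sequences on three symbols. \emph{Quart. J. Math.} 34 (1983), 145--149.

\bibitem{Carpi} A.~Carpi.
On Dejean's conjecture over large alphabets. \emph{Theoret. Comput. Sci.} 385 (2007), 137--151.

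\bibitem{Kolpakov} R.~Kolpakov.
Efficient lower bounds on the number of repetition-free words. \emph{J. Integer Seq.} 10 (2007).

\bibitem{Minsky} M.~L. Minsky.
\emph{Computation: Finite and Infinite Machines}. Prentice-Hall, 1967.

\bibitem{O16} P.~Ochem.
Doubled patterns are 3-avoidable. \emph{Electron. J. Combin.} 23(1) (2016).

\bibitem{Oindex} P.~Ochem.
The avoidability indices of formulas. arXiv:2612.26006, 2026.

\bibitem{Oundec} P.~Ochem.
Undecidability of binary avoidability for triples of distinct variables. arXiv:2612.33867, 2026.

\bibitem{OR} P.~Ochem and M.~Rosenfeld.
Avoidability of formulas with two variables. arXiv:1606.03955, 2016.

\bibitem{OR19} P.~Ochem and M.~Rosenfeld.
On some interesting ternary formulas. arXiv:1706.03233, 2017.

\bibitem{OW} D.~S. Ornstein and B.~Weiss.
Entropy and data compression schemes. \emph{IEEE Trans. Inform. Theory} 39 (1993), 78--83.

\bibitem{RS} A.~Restivo and S.~Salemi.
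Overlap-free words on two symbols. In \emph{Automata on Infinite Words}, LNCS 192, Springer, 1985.

\bibitem{Rosenfeld} M.~Rosenfeld.
Lower-bounds on the growth of power-free languages over large alphabets. arXiv:2008.05192, 2020.

\bibitem{Shields} P.~C. Shields.
\emph{The Ergodic Theory of Discrete Sample Paths}. Amer. Math. Soc., 1996.

\bibitem{Shur} A.~M. Shur.
Growth properties of power-free languages. \emph{Comput. Sci. Rev.} 6 (2012), 187--208.

\bibitem{Walters} P.~Walters.
\emph{An Introduction to Ergodic Theory}. Springer, 1982.
\end{thebibliography}

\end{document}
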